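\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{expl}{Example}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\dcl{\mathrm{dcl}}
\def\acl{\mathrm{acl}}
\def\cb{\mathrm{Cb}}
\def\tp{\mathrm{tp}}
\def\stp{\mathrm{stp}}
\def\Aut{\mathrm{Aut}}
\def\U{\mathrm{U}}
\def\Q{\mathcal Q}
\def\R{\mathcal R}
\def\Sm{\mathcal S}
\def\M{\mathfrak M}

\title[Additive Galois groups and the CBP]{On additive Galois groups and the canonical base property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palac\'\i n and Pillay proved, for a class of finite rank theories, that rigidity of the definable Galois groups is equivalent to a strong form of the canonical base property (CBP). They asked for a Galois-theoretic account of the CBP itself. We give one, for the finite rank types of any superstable theory: the CBP is equivalent to a rigidity condition on certain subgroups of certain commutative Galois groups. We also prove that, whether or not the CBP holds, a canonical base is always obtained from internal elements by a finite tower of torsors, under groups which are either elementary abelian or additive groups of fields of characteristic zero.
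\end{abstract}

\maketitle

\section{Introduction}

The canonical base property (CBP) is a relative form of $1$-basedness. A stable theory of finite rank has the CBP if, whenever $b$ is the canonical base of $\stp(a/b)$, the type $\stp(b/a)$ is almost internal to the family $\Sm$ of non locally modular stationary types of $\U$-rank $1$. Moosa and Pillay \cite{MP} abstracted the property from results on compact complex spaces and on differential fields \cite{PZ}. Chatzidakis \cite{Ch} proved that it always holds with ``analysable'' in place of ``almost internal''. Hrushovski, Palac\'\i n and Pillay \cite{HPP} showed that the CBP itself can fail, and further counterexamples are due to Loesch \cite{Lo2} and to Blossier and Jimenez \cite{BJ}.

A definable group is \emph{rigid} if its connected definable subgroups are all defined over the algebraic closure of its parameters. Rigidity of all definable Galois groups implies the CBP \cite{HPP,PW2}. Palac\'\i n and Pillay \cite[Theorem 3.4]{PP} proved that it is equivalent to a \emph{strong} CBP, provided that the theory has finite rank and every type in $\Sm$ is nonorthogonal to $\emptyset$. The strong CBP is much more restrictive than the CBP. It fails, for instance, in the finite rank part of ${\rm DCF}_0$ (see also \cite{JJP}). So \cite{PP} ends by asking whether the CBP has a Galois-theoretic description. Loesch \cite{Lo1} found two theories with the same Galois groups up to isomorphism, only one of which has the CBP. An answer must therefore involve more than the isomorphism types of the groups.

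We answer the question by looking at how two Galois groups interact. For an algebraically closed set $C$, let $\Q_C$ be the set of all imaginaries whose type over $C$ is almost internal to $\Sm$. Let $A,B\subseteq\Q_C$ be algebraically closed sets of finite rank over $C$ with $A\cap B=C$, and let $p\in S(A)$ and $q\in S(B)$ be internal to $\Q_C$. The automorphisms which fix $\Q_C$ and all realizations of $q$ induce a normal subgroup $N_p$ of the Galois group $G_p$ of $p$. We show that $G_p/N_p$ is nilpotent and that its minimal quotients are what we call \emph{additive} groups (Theorem \ref{ThmLocal} in Section 2). An additive group has prime exponent or is the additive group of a field of characteristic $0$.

In Section 3 we obtain the following, for the finite rank types of an arbitrary superstable theory.
\begin{itemize}
\item The CBP holds if and only if the connected component of $N_p$ is defined over $A$, for all $p$ and $q$ as above whose Galois groups embed in products of additive groups (Theorem \ref{ThmCBP}). The same theorem shows that preservation of internality on quotients, studied in \cite{Lo1,Lo2} as a weakening of the CBP, is equivalent to it.
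\item Without any hypothesis, the canonical base of $\stp(a/b)$ lies in a finite tower of torsors under additive groups over $\Q_C$, where $C=\acl(a)\cap\acl(b)$ (Theorem \ref{ThmTower}). This strengthens the analysability theorem of Chatzidakis, on which its proof relies.
\item As a supplement, the theorem of Palac\'\i n and Pillay holds in a sharper form, and their nonorthogonality assumption is a consequence of the strong CBP (Theorem \ref{ThmStrong}).
\end{itemize}
We take from \cite{HPP,PP} the use of canonical parameters of orbits, and the reduction to internal types by domination. Comparing two Galois groups through Goursat's lemma is a familiar device in differential Galois theory.

Our references are \cite{Pi} for stability theory and \cite{BN} for groups of finite Morley rank. Throughout, $T$ is a complete superstable theory and $\M=\M^{\rm eq}$ is a saturated monster model. The letters $A,B,C$ denote small algebraically closed sets, and $D$ denotes a small set. We call $(A,B)$ a \emph{pair over $C$} if $A\cap B=C$ and $\U(AB/C)$ is finite.

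The set $\Q_C$ is algebraically closed, and $C\subseteq\Q_C\subseteq\Q_A$ when $C\subseteq A$. A type which is almost internal to $\Q_C$ is almost internal to $\Sm$. By Buechler's theorem \cite[Corollary 2.3.3]{Pi} the types in $\Sm$ have Morley rank $1$. So, as in \cite[Section 3]{PP}, $\Q_C$ is a union of $C$-definable sets of finite Morley rank.

We shall work over large sets such as $\Q_C$. Call $F\subseteq\M$ a \emph{ground set} if it is invariant under $\Aut(\M/D)$ for some small $D\subseteq F$. The following are standard consequences of the definability of types; for (2) see \cite[Lemma 2.5]{PW2}.

\begin{fact}\label{FactEmb}
Let $F$ be a ground set, invariant over $D\subseteq F$.
\begin{enumerate}
\item The type of a small tuple over $F$ is implied by its restriction to a small subset of $F$, and its realizations form one orbit under $\Aut(\M/F)$. In particular, the elements fixed by $\Aut(\M/F)$ are those of $\dcl(F)$.
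\item If $F$ is algebraically closed and $D\subseteq A$, then $A\ind_{A\cap F}F$.
\item A definable set contained in the definable closure of $\Q_C$ and a small set is in definable bijection with a definable subset of $\Q_C$.
\end{enumerate}
\end{fact}

The next fact comes from \cite[Corollary 2.4 and Theorem 3.6]{PW1}. For (1), the point is that $\cb(D'c/\acl(CD))\subseteq\Q_C$ for every tuple $c$ from $\Q_C$. In (2) we use that a realization of an almost internal type is interalgebraic over the base with a realization of an internal one.

\begin{fact}\label{FactPW}
\begin{enumerate}
\item If $D\ind_C D'$, then $D\ind_{\Q_C}D'$.
\item Let $C\subseteq A_1\subseteq A$, with $\tp(A/A_1)$ analysable in $\Q_C$. If $A$ forks with a set $F$ over $A_1$, then so does some $e\in A$ such that $\tp(e/A_1)$ is internal to $\Q_C$.
\end{enumerate}
\end{fact}

Finally we recall the definable Galois groups, from \cite[Lemma 7.4.2 and Theorem 7.4.8]{Pi}. They are definable, and not just type-definable, because $\Q_C$ is a union of definable sets of finite Morley rank.

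\begin{fact}\label{FactGal}
Let $C\subseteq A$ and let $p\in S(A)$ be internal to $\Q_C$. There is a finite tuple $a$ of realizations of $p$ with $p(\M)\subseteq\dcl(Aa\Q_C)$. The group $G_p$ of permutations of $p(\M)$ induced by $\Aut(\M/A\Q_C)$ can be identified with an $A$-definable group of finite Morley rank, acting $A$-definably.
\end{fact}

We call $G_p$ a \emph{Galois group relative to $\Q_C$}, and any such $a$ a \emph{fundamental system} for $p$. An element $g\in G_p$ is determined by $g\cdot a$. Since the action is $A$-definable, an automorphism in $\Aut(\M/A\Q_C)$ which induces $g$ on $p(\M)$ acts on the definable set $G_p$ as conjugation by $g$.

\section{The local theory}

In this section $C$ is fixed and $\Q=\Q_C$. We begin with the part of the Galois correspondence that we need. Let $A\supseteq C$, and let $p\in S(A)$ be internal to $\Q$, with fundamental system $a$. For a ground set $F\supseteq A\cup\Q$, let $G_p(F)$ be the image of $\Aut(\M/F)$ in $G_p$. For a definable subgroup $H$ of $G_p$, let $a_H$ be the canonical parameter of the definable set $H\cdot a$.

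\begin{lem}\label{LemGal}
Let $F$ and $H$ be as above.
\begin{enumerate}
\item $G_p(F)$ is $F$-definable, its $\U$-rank is $\U(a/F)$, and $G_p(\acl(F))=G_p(F)^0$.
\item An element of $\Aut(\M/A\Q)$ fixes $a_H$ if and only if it induces an element of $H$.
\item Suppose that $F$ is invariant under $\Aut(\M/A)$. Then $G_p(F)$ is defined over $A$. If $H^0$ is defined over $A$, then $\acl(Fa_H)$ is invariant under $\Aut(\M/A)$.
\item If $H$ is connected and $N\trianglelefteq H$ is definable, then $H/N$ is definably isomorphic to a Galois group relative to $\Q$. When $H=G_p$ and $N$ is defined over $A$, we can take the group of $\tp(a_N/A)$, with fundamental system $a_N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Fact \ref{FactEmb}, $G_p(F)=\{g\in G_p:g\cdot a\equiv_F a\}$. This is a type-definable subgroup of a group of finite Morley rank, so it is definable. It is $F$-definable because $\Aut(\M/F)$ acts on it by inner automorphisms. It is in definable bijection with the set $X$ of realizations of $\tp(a/F)$, which gives its rank. Hence $G_p(\acl(F))$ has finite index in $G_p(F)$. The group $G_p(F)^0$ has finitely many orbits on $X$, so each of them is defined over $\acl(F)$. Thus $G_p(\acl(F))$ preserves $G_p(F)^0\cdot a$, and is contained in $G_p(F)^0$.

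(2) An automorphism inducing $g$ takes $H\cdot a$ to $gH\cdot a$. This set equals $H\cdot a$ exactly when $g\in H$.

(3) Let $\tau\in\Aut(\M/A)$. Then $\tau(G_p(F))=G_p(\tau(F))=G_p(F)$. By (2), $a_H$ and $a_{H^0}$ are interalgebraic over $F$, so we may assume $H=H^0$. Then $\tau(a_H)=a'_H$, where $a'=\tau(a)$ is another fundamental system. By (2), $a_H$ and $a'_H$ have the same stabilizer in $\Aut(\M/F)$. So they are interdefinable over $F$.

(4) We first find an algebraically closed $D\supseteq A$, over which $N$ is defined, with $G_p(D\Q)=H$. In the special case take $D=A$. In general, (1) and (2) give $G_p(A\Q a_H)=G_p(\acl(A\Q a_H))=H$. As $H$ normalizes $N$, the canonical parameter $u$ of $N$ lies in $\dcl(A\Q a_H)$, and we take $D=\acl(Aa_Hu)$.

The realizations of $\tp(a_N/D)$ are the elements $a'_N$ with $a'\equiv_D a$. By (2) they are all interdefinable over $D\Q$. So this type is internal to $\Q$, with fundamental system $a_N$. Send $h\in H$ to the element of its Galois group which takes $a_N$ to $(h\cdot a)_N$. This is a definable surjective homomorphism with kernel $N$.
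\end{proof}

We need some group theory. All groups here are definable and of finite Morley rank, and so are their subgroups, quotients and sections. A group is rigid precisely when it has boundedly many connected subgroups. An \emph{isogeny} is a definable surjective homomorphism of connected groups with finite kernel, and $\sim$ denotes the equivalence relation generated by isogenies. An isogeny induces a bijection on connected subgroups, so rigidity is invariant under $\sim$. A group is \emph{minimal} if it is infinite and has no proper infinite subgroup. Minimal groups are connected, and abelian by Reineke's theorem.

\begin{defn}
A group $S$ is \emph{additive} if it is minimal and $S\times S$ is not rigid. A group is \emph{vectorial} if it embeds definably in a finite product of additive groups.
\end{defn}

Additivity is also invariant under $\sim$. The name is explained by the next lemma, which is proved by standard arguments.

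\begin{lem}\label{LemAdd}
An additive group either has prime exponent or is the additive group of a definable algebraically closed field of characteristic $0$.
\end{lem}

\begin{proof}
Suppose that the additive group $S$ does not have prime exponent. By minimality it is divisible, with finite $n$-torsion for each $n$. Let $H$ be a connected subgroup of $S\times S$ other than $0$, $0\times S$ and $S\times S$. It projects onto the first factor, with kernel of some finite order $n$. The rule $f(x)=ny$ for $(x,y)\in H$ defines an endomorphism of $S$, and $H$ is the connected component of $\{(x,y):ny=f(x)\}$. So the ring $E$ of definable endomorphisms of $S$ is unbounded.

Two elements of $E$ which agree on an infinite set are equal, by minimality. If $S$ had nonzero torsion, its torsion subgroup would be countably infinite, and we would get $|E|\le 2^{\aleph_0}$. So $S$ is torsion-free, and $E$ is a division ring.

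Fix $s\neq0$ in $S$. The map $f\mapsto f(s)$ is injective on $E$. As $E$ is unbounded, it contains an infinite uniformly definable family, whose image is an infinite definable set $Y\subseteq S$. By Zilber's indecomposability theorem and minimality, there is $k$ such that every element of $S$ is a sum of at most $k$ elements of $\pm Y$. So $E$ is uniformly definable, and $f\mapsto f(s)$ makes $S$ the additive group of a definable division ring. By the theorems of Cherlin and Macintyre, this is an algebraically closed field.
\end{proof}

\begin{lem}\label{LemSquare}
A connected nilpotent group which is not rigid has a section $W$ with $W\sim S\times S$ for some additive group $S$.
\end{lem}

\begin{proof}
Let $W$ be a connected nonrigid section of least rank, and $S$ a minimal subgroup of its centre. Since $W/S$ is rigid, some subgroup of $W$ equals $HS$ for unboundedly many connected $H$. That subgroup is not rigid, so it is $W$. Each of these $H$ has $[H,H]=[W,W]$. So $W/[W,W]$ is not rigid, and $W$ is abelian by the choice of its rank.

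A minimal subgroup of $W$ lies in only boundedly many connected subgroups, as the quotient by it is rigid. So $W$ has unboundedly many minimal subgroups. Applying the previous argument to these, we find $W=S+S_1=S+S_2$, with $S,S_1,S_2$ minimal and distinct. Any two of them have finite intersection. Thus $S_1\sim W/S\sim S_2$. Also $W/S_1\sim S$ is minimal, so $S_2\to W/S_1$ is an isogeny. Therefore $S_1\sim S$ and $W\sim S\times S_1\sim S\times S$. As $W$ is not rigid, $S$ is additive.
\end{proof}

The following lemma provides some rigidity in every group. The proof of (1) adapts the description of the Fitting subgroup of a finite group by chief factors. Recall that the Fitting subgroup of a group of finite Morley rank is definable and nilpotent \cite[Theorem 7.3]{BN}.

\begin{lem}\label{LemBase}
Let $G$ be a connected group defined over $A$, and $N$ a normal subgroup defined over arbitrary parameters.
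\begin{enumerate}
\item If $L/N$ is the Fitting subgroup of $G/N$, then $L^0$ is defined over $A$.
\item If $G/N$ is minimal and not additive, then $N^0$ is defined over $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use repeatedly that commutator subgroups of connected groups are definable and connected. Call $W/V$ a \emph{chief factor} if $V<W$ are connected normal subgroups of $G$ with no connected normal subgroup strictly between them. Put $Z(W/V)=C_G(W/V)^0$. Fix a series $1=G_0<\dots<G_n=G$ whose factors are chief. We claim that every $Z(W/V)$ equals some $Z(G_i/G_{i-1})$.

Take $i$ least with $W\le G_iV$, and put $Y=(W\cap G_i)^0$. Then $W=YV$. By the choice of $i$ we have $Y\not\le G_{i-1}$, so $G_i=YG_{i-1}$. The choice of $i$ also gives
$$(W\cap G_{i-1}V)^0=V\qquad\text{and}\qquad (V\cap G_i)^0\le G_{i-1},$$
since the failure of either would imply $W\le G_{i-1}V$. Let $H$ be connected and normal. Then $[H,Y]$ is a connected subgroup of $W\cap G_i$. So it lies in $V$ if and only if it lies in $G_{i-1}$. That is, $H$ centralizes $W/V$ if and only if it centralizes $G_i/G_{i-1}$. This proves the claim. The groups $Z(W/V)$ thus form a finite set, invariant under $\Aut(\M/A)$, and so each is defined over $A$.

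Now take a series $N^0=W_0<\dots<W_m=G$ whose factors are chief, and let $H$ be connected and normal. If $H$ centralizes every $W_j/W_{j-1}$, then $HN/N$ is nilpotent. Conversely, suppose that $HN/N$ is nilpotent, so that some term $\gamma_k(H)$ of the lower central series lies in $N^0$. If $H$ did not centralize $W_j/W_{j-1}$, we would have $W_j=[H,W_j]W_{j-1}$. Iterating would give $W_j\le\gamma_k(H)W_{j-1}=W_{j-1}$, which is absurd. Hence $L^0=\big(\bigcap_jZ(W_j/W_{j-1})\big)^0$, and this is defined over $A$.

(2) Let $P$ be the intersection of the conjugates of $N$ under $\Aut(\M/A)$. It is a finite intersection and is defined over $A$. So $G/P$ embeds in a finite product of minimal groups, none of them additive. Every minimal section of this product is isogenous to one of the factors. By Lemma \ref{LemSquare}, $G/P$ is rigid. So $N^0P$ is defined over $A$, and so is its connected component $N^0$.
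\end{proof}

\begin{defn}
Let $F\supseteq\Q$ be an algebraically closed ground set. An \emph{additive torsor over $F$} is an $F$-definable principal homogeneous space for an additive group $S\subseteq\Q$. An \emph{additive tower over $F$} is a chain $F=F_0\subseteq\dots\subseteq F_n$ with $F_{i+1}=\acl(F_ix_i)$, where $x_i$ is a point of an additive torsor over $F_i$. We write $\Q^+=\Q_C^+$ for the union of all additive towers over $\Q$.
\end{defn}

The points $x_i$ of a tower over $\Q$ also define a tower over any such $F$. In particular towers can be concatenated. So $\Q^+$ is algebraically closed, is invariant over $C$, and contains every additive torsor over $\Q^+$.

\begin{lem}\label{LemTorsor}
Let $p\in S(A)$ be internal to $\Q$, with fundamental system $a$, and let $F\supseteq A\cup\Q$ be an algebraically closed ground set.
\begin{enumerate}
\item If $G_p(F)/N$ is an additive quotient of $G_p(F)$, then $a_N\notin F$ and $a_N$ is a point of an additive torsor over $F$.
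\item If $A\subseteq\Q^+$, then $G_p(\Q^+)$ has no additive quotient.
\item If $G_p(F)$ has no additive quotient, then $G_p(F_n)=G_p(F)$ for every additive tower $F_0\subseteq\dots\subseteq F_n$ over $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $S=G_p(F)/N$. The group $\Aut(\M/F)$ acts on $G_p(F)$ by inner automorphisms. So $N$ is $F$-definable and, $S$ being abelian, $S\subseteq F$. The orbit of $a_N$ under $\Aut(\M/F)$ is the definable set $X=\{(g\cdot a)_N:g\in G_p(F)\}$, on which $S$ acts definably and regularly. In particular $a_N\notin F$. The action is invariant under $\Aut(\M/F)$, hence $F$-definable.

Since $S$ is a definable image of $G_p(F)\cdot a\subseteq\dcl(Aa\Q)$, Fact \ref{FactEmb}(3) gives a definable isomorphism of $S$ with a group $S'\subseteq\Q$. Its graph is contained in $F$, so it is $F$-definable. Thus $X$ is an additive torsor over $F$.

(2) This follows from (1), as $\Q^+$ contains every additive torsor over $\Q^+$.

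(3) By induction we may assume $n=1$. Let $F_1=\acl(Fx)$, with $x$ in an $F$-definable torsor for the additive group $S\subseteq\Q$. As $S$ is fixed pointwise, $\sigma\mapsto(\sigma|_{p(\M)},\sigma(x)-x)$ is a homomorphism from $\Aut(\M/F)$ to $G_p\times S$. Its image is
$$J=\{(g,s):(g\cdot a,s+x)\equiv_F(a,x)\},$$
which is type-definable and hence definable. We have $\{g:(g,0)\in J\}=G_p(Fx)$. So $G_p(Fx)$ is normal in $G_p(F)$, and the quotient is definably isomorphic to a section of $S$. Being connected, the quotient is trivial or isogenous to $S$. By hypothesis it is trivial. So $G_p(F_1)=G_p(Fx)^0=G_p(F)$.
\end{proof}

The condition $A\cap B=C$ will enter through the next lemma. The argument is well known; compare Lascar \cite{La}.

\begin{lem}\label{LemMove}
Let $(A,B)$ be a pair over $C$, and let $\Gamma$ be the group generated by $\Aut(\M/A)$ and $\Aut(\M/B)$. For any tuple $d$ and small set $D$ there is $\tau\in\Gamma$ with $\tau(d)\ind_CD$.
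\end{lem}

\begin{proof}
Choose $e$ in the $\Gamma$-orbit of $d$ with $\U(AB/Ce)$ maximal. Take $e'\equiv_Ae$ with $e'\ind_AB$. Then
$$\U(A/Ce)+\U(B/A)=\U(AB/Ce')\le\U(AB/Ce)=\U(A/Ce)+\U(B/Ae).$$
So $e\ind_AB$, and symmetrically $e\ind_BA$. Hence the canonical base of $\stp(e/AB)$ lies in $A\cap B=C$. Finally move $e$ over $AB$ to make it independent from $D$ over $AB$.
\end{proof}

From now on $\R$ denotes either $\Q$ or $\Q^+$. Types $p\in S(A)$ and $q\in S(B)$ are \emph{transversal in $\R$} if $(A,B)$ is a pair over $C$, $A\cup B\subseteq\R$, and both types are internal to $\Q$. Let $a$ and $b$ be fundamental systems for them. By Lemma \ref{LemGal}, the groups $G_p(\R)$ and $G_q(\R)$ are connected and are defined over $A$ and $B$ respectively. If $\R=\Q$ they are just $G_p$ and $G_q$.

The image of $\Aut(\M/\R)$ in $G_p(\R)\times G_q(\R)$ is the definable group $\{(g,h):(g\cdot a,h\cdot b)\equiv_\R(a,b)\}$. It projects onto both factors, and it meets them in
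$$N_p=G_p(\R\cup q(\M))=G_p(\R b)\quad\text{and}\quad N_q=G_q(\R\cup p(\M))=G_q(\R a).$$
By Goursat's lemma it induces a definable isomorphism
$$G_p(\R)/N_p\cong G_q(\R)/N_q.$$
We identify these two quotients and call the resulting connected group $\Delta_\R(p,q)$. Its rank is $\U(a/\R)-\U(a/\R b)$. So it is trivial if and only if $a\ind_\R b$. For a subgroup $L$ of $\Delta_\R(p,q)$, let $L_p\le G_p(\R)$ and $L_q\le G_q(\R)$ be its preimages. By Lemma \ref{LemGal}(2),
\begin{equation}\label{EqInter}
\dcl(\R\,a_{L_p})=\dcl(\R\,b_{L_q})\subseteq\dcl(\R a)\cap\dcl(\R b).\tag{$*$}
\end{equation}

\begin{lem}\label{LemDescent}
Let $p\in S(A)$ and $q\in S(B)$ be transversal in $\R$, and let $L$ be a definable subgroup of $\Delta_\R(p,q)$. If $L_p^0$ is defined over $A$ and $L_q^0$ is defined over $B$, then $L=\Delta_\R(p,q)$.
\end{lem}

\begin{proof}
Put $d=a_{L_p}$. By \eqref{EqInter} and Lemma \ref{LemGal}(3), the set $\acl(\R d)$ is invariant under both $\Aut(\M/A)$ and $\Aut(\M/B)$. So it is invariant under the group $\Gamma$ that they generate. Choose a small $D$ with $A\subseteq D\subseteq\R$ and $a\ind_D\R$. By Lemma \ref{LemMove} there is $\tau\in\Gamma$ such that $d'=\tau(d)$ is independent from $aD$ over $C$. As $\tau$ fixes $C$, it preserves $\R$, and so
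$$d\in\acl(\R d').$$

Put $F=\acl(D\Q d')$. Fact \ref{FactPW}(1) gives $aD\ind_\Q d'$, whence
$$\U(a/F)=\U(a/D\Q)=\U(a/\R).$$
By Lemma \ref{LemGal}(1), both $G_p(F)$ and $G_p(\R)$ equal $G_p(D\Q)^0$.

We claim that there is a ground set $F'\supseteq F$ with $d\in F'$ and $G_p(F')=G_p(\R)$. If $\R=\Q$, take $F'=F$. If $\R=\Q^+$, then $d$ is algebraic over $d'$ and finitely many elements of $\Q^+$. So $d$ lies in the last term $F'$ of an additive tower over $F$. By parts (2) and (3) of Lemma \ref{LemTorsor}, $G_p(F')=G_p(F)$, which proves the claim.

Every element of $G_p(\R)$ is therefore induced by an automorphism fixing $d$. By Lemma \ref{LemGal}(2), $L_p=G_p(\R)$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{ThmLocal}
Let $p$ and $q$ be transversal in $\R$.
\begin{enumerate}
\item $\Delta_\R(p,q)$ is nilpotent, and all its minimal quotients are additive. In particular, it is trivial or has an additive quotient.
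\item If $\R=\Q^+$, then $\Delta_\R(p,q)$ is trivial.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\Delta=\Delta_\R(p,q)$, and let $L$ be its Fitting subgroup. Lemma \ref{LemBase}(1), applied to $G_p(\R)$ and to $G_q(\R)$, shows that $L$ satisfies the hypothesis of Lemma \ref{LemDescent}. So $\Delta=L$ is nilpotent.

Suppose next that some quotient $\Delta/L$ is minimal and not additive. By Lemma \ref{LemBase}(2), $L$ again satisfies the hypothesis of Lemma \ref{LemDescent}. So $L=\Delta$, a contradiction. A nontrivial connected nilpotent group has infinite abelianization, and hence a minimal quotient. This proves (1).

Part (2) follows from (1) and Lemma \ref{LemTorsor}(2), since $\Delta$ is a quotient of $G_p(\Q^+)$.
\end{proof}

For a connected algebraic group over a pure algebraically closed field, the conclusion of (1) says that the group is unipotent.

\section{The canonical base property and the global theory}

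We now let the base $C$ vary. The only assumption on $T$ is still superstability.

\begin{defn}
$T$ has the \emph{CBP} if $\cb(A/B)\subseteq\Q_A$ for every pair $(A,B)$. It has the \emph{strong CBP} if $\cb(A/B)\subseteq\acl(A\cup\Q_{\acl(\emptyset)})$ for every pair $(A,B)$.
\end{defn}

When $T$ has finite rank these are the definitions of \cite{MP} and \cite{PP}. The set $\Q_{\acl(\emptyset)}$ is the algebraic closure of the set called $\Q$ in \cite{PP}, where it is remarked that either may be used.

We need two results of Chatzidakis. The first is \cite[Theorem 1.16]{Ch}, in the form given in \cite[Section 2]{PW2}. The second is \cite[Lemma 2.3]{Ch}; see also \cite[Section 2]{Lo1}.

\begin{fact}\label{FactZoe}
Let $(A,B)$ be a pair over $C$.
\begin{enumerate}
\item The type of $\cb(A/B)$ over $C$ is analysable in the family of those types in $\Sm$ which are nonorthogonal to $C$.
\item If $T$ has the CBP, then $\Q_A\cap\Q_B=\Q_C$.
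\end{enumerate}
\end{fact}

A type in $\Sm$ which is nonorthogonal to $C$ is almost internal to $\Q_C$, by the proof of \cite[Lemma 3.3]{PP}. So the type in (1) is analysable in $\Q_C$.

\begin{lem}\label{LemReduce}
Let $\R$ be $\Q_C$ or $\Q_C^+$. Suppose that $\Delta_\R(p,q)$ is trivial whenever $p$ and $q$ are transversal in $\R$. Then $\cb(A/B)\subseteq\R$ for every pair $(A,B)$ over $C$.
\end{lem}

\begin{proof}
Put $A'=\acl(C,\cb(B/A))$ and $B'=\acl(C,\cb(A/B))$. Their types over $C$ are analysable in $\Q_C$. Put $A_1=A'\cap\R$ and $B_1=B'\cap\R$. Then $(A_1,B_1)$ is a pair over $C$, and by Fact \ref{FactEmb}(2),
$$A'\ind_{A_1}\R\qquad\text{and}\qquad B'\ind_{B_1}\R.$$

Suppose that $A'$ forks with $B'$ over $\R$. Then $A'$ forks with $B'\R$ over $A_1$. By Fact \ref{FactPW}(2), so does some $e\in A'$ such that $p=\tp(e/A_1)$ is internal to $\Q_C$. As $e\ind_{A_1}\R$, the element $e$ forks with $B'$ over $\R$. The same argument on the other side gives $f\in B'$ such that $q=\tp(f/B_1)$ is internal to $\Q_C$ and $f$ forks with $e$ over $\R$. The types $p$ and $q$ are transversal in $\R$. If $a$ and $b$ are fundamental systems for them, then $e\in\dcl(\R a)$ and $f\in\dcl(\R b)$. So $a$ forks with $b$ over $\R$, contrary to the hypothesis.

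Thus $B'\ind_\R A'$, and so $B'\ind_{B_1}A'$. From $B\ind_{A'}A$ we get $B'\ind_{B_1}A$. Together with $A\ind_{B'}B$ this gives $A\ind_{B_1}B$. Hence $\cb(A/B)\subseteq B_1\subseteq\R$.
\end{proof}

\begin{thm}\label{ThmTower}
Let $(A,B)$ be a pair over $C$. Then there is an additive tower $\Q_C=F_0\subseteq\dots\subseteq F_n$ with $\cb(A/B)\subseteq F_n$.
\end{thm}

\begin{proof}
By Theorem \ref{ThmLocal}(2) and Lemma \ref{LemReduce}, $\cb(A/B)\subseteq\Q_C^+$. This canonical base has finite rank over $C$, so it is algebraic over $C$ and finitely many of its elements. These lie in a single tower.
\end{proof}

We come to the Galois-theoretic description of the CBP. In each condition $C$ ranges over all small algebraically closed sets, and Galois groups are relative to $\Q_C$.

\begin{thm}\label{ThmCBP}
The following are equivalent:
\begin{enumerate}
\item $T$ has the CBP.
\item Whenever $p$ and $q$ are transversal in $\Q_C$, the map $\Aut(\M/\Q_C)\to G_p\times G_q$ is surjective.
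\item Whenever $p\in S(A)$ and $q\in S(B)$ are transversal in $\Q_C$ and have vectorial Galois groups, the connected component of $N_p=G_p(\Q_C\cup q(\M))$ is defined over $A$.
\item $\Q_A\cap\Q_B=\Q_C$ for every pair $(A,B)$ over $C$.
\item For every pair $(A,B)$ over $C$ with $A\cup B\subseteq\Q_C$, an additive torsor over $\Q_C$ which is contained in $\Q_A\cap\Q_B$ is contained in $\Q_C$.
\end{enumerate}
\end{thm}

Condition (4) is what \cite{Lo1} calls preservation of internality on quotients. The implication from (1) to (4) is due to Chatzidakis.

\begin{proof}
Write $\Q=\Q_C$. Condition (2) says that every $\Delta_\Q(p,q)$ is trivial. By Lemma \ref{LemReduce} it gives $\cb(A/B)\subseteq\Q_C\subseteq\Q_A$ for all pairs, so (2) implies (1). It also gives $N_p=G_p$, so (2) implies (3). By Fact \ref{FactZoe}(2), (1) implies (4), and clearly (4) implies (5). It remains to show that if (2) fails then so do (5) and (3).

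So let $p\in S(A)$ and $q\in S(B)$ be transversal in $\Q$, with fundamental systems $a$ and $b$, and suppose that $\Delta=\Delta_\Q(p,q)$ is nontrivial. By Theorem \ref{ThmLocal} it has an additive quotient $\Delta/L$. Put $d=a_{L_p}$. By Lemma \ref{LemTorsor}(1), $d\notin\Q$ and $d$ lies in an additive torsor $X$ over $\Q$. By \eqref{EqInter},
$$X\subseteq\dcl(\Q d)\subseteq\dcl(\Q a)\cap\dcl(\Q b)\subseteq\Q_A\cap\Q_B.$$
So (5) fails.

Let $P$ be the intersection of the conjugates of $L_p$ under $\Aut(\M/A)$. It is a finite intersection and is defined over $A$, and $G_p/P$ is vectorial. By Lemma \ref{LemGal}(4), $G_p/P$ is the Galois group of $p'=\tp(a_P/A)$. In the same way $L_q$ gives a subgroup $P'$ of $G_q$ and a type $q'=\tp(b_{P'}/B)$ with vectorial Galois group. The types $p'$ and $q'$ are transversal in $\Q$. By \eqref{EqInter} and Lemma \ref{LemGal}(2),
$$d\in\dcl(\Q a_P)\cap\dcl(\Q b_{P'}).$$
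As $d\notin\Q=\acl(\Q)$, the elements $a_P$ and $b_{P'}$ fork over $\Q$. So $\Delta_\Q(p',q')$ is nontrivial. Apply Lemma \ref{LemDescent} to its trivial subgroup. Either $N_{p'}^0$ is not defined over $A$, or $N_{q'}^0$ is not defined over $B$. So (3) fails for $(p',q')$ or for $(q',p')$.
\end{proof}

The sufficient conditions for the CBP in \cite{HPP,PW2,PP} require every Galois group to be rigid. Condition (3) and Lemma \ref{LemAdd} show that much less is needed.

\begin{cor}
Suppose that, for every $C$, the vectorial Galois groups relative to $\Q_C$ of types over subsets of $\Q_C$ are rigid. Then $T$ has the CBP. In particular, a superstable theory without the CBP interprets a field of characteristic $0$ or an infinite abelian group of prime exponent.
\end{cor}

Neither alternative can be omitted. The example of \cite{HPP} is interpretable in ${\rm ACF}_0$, and the example of \cite{BJ} interprets no infinite field.

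We return to the strong CBP. For theories satisfying the assumptions of \cite{PP}, the equivalence of (1) and (2) below is the main theorem of that paper, whose closing remarks anticipate dropping the finite rank hypothesis. We use its local results.

\begin{thm}\label{ThmStrong}
Let $\Q=\Q_{\acl(\emptyset)}$. The following are equivalent:
\begin{enumerate}
\item $T$ has the strong CBP.
\item Every type in $\Sm$ is nonorthogonal to $\emptyset$, and every Galois group relative to $\Q$ is rigid.
\item Every type in $\Sm$ is nonorthogonal to $\emptyset$, and every connected Galois group relative to $\Q$ is nilpotent and is not isogenous to the square of an additive group.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and let $r\in\Sm$ be a type over $C$. As $r$ is not $1$-based, there are a finite tuple $e$ of realizations of $r$ and $B\supseteq C$ such that some $b\in\cb(e/B)$ lies outside $A=\acl(Ce)$. We may take $B=\acl(C,\cb(e/B))$, so that $(A,B)$ is a pair. Then $b\in\acl(Ac)$ for some $c\in\Q$. The type $\tp(b/A)$ is nonalgebraic and internal to $r$, so $r$ is nonorthogonal to $\tp(c/A)$. Now $\stp(c)$ is almost internal to those types in $\Sm$ to which it is nonorthogonal, and hence so is its extension $\tp(c/A)$. Thus $r$ is nonorthogonal to one of these rank $1$ types, and therefore to $\emptyset$.

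Next let $p\in S(A)$ be any type internal to $\Q$, and suppose that $G_p$ is not rigid. The proof of \cite[Lemma 2.3]{PP} gives a fundamental system $a$ and a connected $H\le G_p$ with $\cb(a_H/\acl(Aa))\not\subseteq\acl(Aa_H\Q)$. By \cite[Lemma 2.1]{PP}, $a_H$ is interdefinable over $A$ with $\cb(a/Aa_H)$, so it has finite rank over $A$. The pair $(\acl(Aa_H),\acl(Aa))$ then contradicts (1). So (2) holds.

Assume (2), and let $(A,B)$ be a pair over $C$. Every type in $\Sm$ is now almost internal to $\Q$. So by Fact \ref{FactZoe}(1) the type of $b=\cb(A/B)$ over $C$ is analysable in $\Q$. For such $b$, rigidity of the Galois groups gives $\cb(A/\acl(Cb))\subseteq\acl(A\Q)$, by \cite[Theorem 2.5]{PP}. This canonical base is $b$, so (1) holds.

Connected rigid groups are nilpotent \cite[Remark 1.12]{HPP}, so (2) implies (3). Conversely, every connected section of a Galois group is a Galois group by Lemma \ref{LemGal}(4). So (3) implies (2) by Lemma \ref{LemSquare}.
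\end{proof}

In both of the following examples $T$ is $\aleph_1$-categorical, with a strongly minimal field $K$. So $\Q_C=\acl(C\cup K)$ when $C$ is a model.

\begin{expl}
Consider the counterexample of \cite{HPP}, as presented in \cite{Lo1}. It consists of an algebraically closed field $K$ of characteristic $0$, the ring $K[\varepsilon]$ of dual numbers, the residue map $\pi$, and the action of $K$ on the fibres of $\pi$. The automorphisms over $K$ are the maps $u\mapsto u+\delta(\pi(u))\varepsilon$, with $\delta$ a derivation.

Let $C$ be a model, let $x,m,n\in K$ be algebraically independent over $C$, and put $y=mx+n$. Then $A=\acl(Cxy)$ and $B=\acl(Cmn)$ form a pair over $C$. Let $p\in S(A)$ be the type of a lift of $(x,y)$, and $q\in S(B)$ the type of a lift of $(m,n)$. Then $G_p$ and $G_q$ are both $K^2$, and the image of $\Aut(\M/\Q_C)$ in their product is the hyperplane
$$\delta y=m\,\delta x+x\,\delta m+\delta n.$$
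So $\Delta_{\Q_C}(p,q)\cong(K,+)$. The group $N_p$ is the line of slope $m$, which is not defined over $A$.
\end{expl}

\begin{expl}
Let $T$ be the theory of an algebraically closed field $K$ and a map $X\to K$ with a regular action of ${\rm SL}_2(K)$ on each fibre, and no further structure. Let $C$ be a model. On any $n$ fibres over points outside $C$, the group $\Aut(\M/\Q_C)$ induces a copy of ${\rm SL}_2(K)^n$. In particular ${\rm SL}_2(K)$ is a Galois group relative to $\Q_{\acl(\emptyset)}$. So the strong CBP fails, and the earlier rigidity criteria do not apply.

However, every imaginary is definable over $K$ and finitely many fibres. So each $\Delta_{\Q_C}(p,q)$ is a quotient of some ${\rm SL}_2(K)^n$. Being perfect and nilpotent, it is trivial. By Lemma \ref{LemReduce}, $\cb(A/B)\subseteq\Q_C$ for every pair over a model $C$. Any pair becomes a pair over a model after adding independent parameters, which does not affect almost internality. So $T$ has the CBP.
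\end{expl}

We end with two questions. First, Loesch \cite{Lo1} asks whether condition (4) of Theorem \ref{ThmCBP} follows from preservation of internality on intersections. This is the property that $\stp(b/\acl(a)\cap\acl(b))$ is almost internal to $\Sm$ whenever $\stp(b/a)$ is. We do not settle his question, but by Theorem \ref{ThmCBP} it amounts to asking whether this property implies the CBP. Secondly, our proofs use stability through the definability of Galois groups, and we do not know whether Theorem \ref{ThmTower} has an analogue in supersimple theories.

\end{document}
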